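# Limit theorems for one-dimensional Mott variable-range hopping in an external field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the annealed limit laws of the one-dimensional Mott random walk in a field of fixed strength, with no restriction on the range of the jumps. The gaps between impurities are independent, as for a Poisson process, or are modulated by a finite Markov chain. The limits are Gaussian or are built from a stable law whose index and scale we identify. We also give a necessary and sufficient condition for positive speed in stationary ergodic environments whose gaps are bounded below.

## 1 Introduction and Statement of Results

Let $\omega=(Z_k,e_k)_{k\in\mathbb Z}$ be a stationary ergodic sequence with law $P$, where $Z_k>0$, $e_k\in\mathbb R$ and $\bar z:=E_PZ_0<\infty$. Put $x_0=0$ and $x_{k+1}=x_k+Z_k$. We regard $x_k$ as the position of an impurity and $e_k$ as its energy. Fix a field strength $\lambda\in(0,1)$ and a bounded, symmetric, measurable function $u$ on $\mathbb R^2$, and let $U=\sup|u|$. The *Mott random walk* is the Markov chain $(Y_t)$ on $\mathbb Z$ with jump rates
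$$r_{ij}=\exp\{-|x_j-x_i|+\lambda(x_j-x_i)+u(e_i,e_j)\}\quad(i\ne j),\qquad r_{ii}=0.\tag{1.1}$$
Its position is $X_t=x_{Y_t}$. We write $P^i_\omega$ for the *quenched* law of the walk started at $i$, and $\mathbb P^i=P\otimes P^i_\omega$ for the *annealed* law, with $\mathbb P=\mathbb P^0$. The discrete-time Mott walk is the jump chain of $Y$. We treat both versions together, so that *time* means either real time or the number of jumps. The model describes hopping conduction in a disordered solid and goes back to Miller and Abrahams [16].

For $\lambda=0$, the diffusive and subdiffusive regimes were separated by Caputo and Faggionato [5]. Croydon, Fukushima and Junk [8, 9] found the subdiffusive scaling limits, also in the presence of a field that vanishes with the scale of observation.

A field of fixed strength was studied by Faggionato, Gantert and Salvi [10, 11], for gaps bounded below. Let
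$$\xi_k=e^{(1-\lambda)Z_k}.\tag{1.2}$$
It is shown in [10] that the walk is transient to the right. It is also shown there that the discrete-time walk has positive speed if $E_P\xi_0<\infty$ and $u$ is continuous, and zero speed if $E_P(\xi_0e^{-(1+\lambda)Z_{-1}})=\infty$. These two conditions are complementary for independent gaps, but not in general. Berger and Salvi found the displacement exponent for a version of the model with nearest-neighbor jumps only [2], and limit laws for nearest-neighbor walks among biased i.i.d. conductances [3]. To our knowledge, no limit law has been proved for the walk (1.1) at fixed $\lambda$.

In this paper we obtain these limit laws, both at zero and at positive speed. We do not assume that the gaps are bounded below, so Poisson impurities are included.

**Basic setup.** The environment is enlarged by a stationary Markov chain $(\alpha_k)_{k\in\mathbb Z}$ on a finite set $\mathcal A$. If $\mathcal A$ is a single point, the gaps and the energies are i.i.d.

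**Assumption 1.3.**

(A1) The chain $\alpha$ is irreducible and aperiodic. Given $\alpha$, all the variables $Z_k$ and $e_k$ are independent, and the laws of $Z_k$ and $e_k$ depend only on $\alpha_k$.

(A2) $E_P\xi_0^{2\theta}<\infty$ for some $\theta\in(0,1]$.

The non-Gaussian limits require a regular tail. For $\kappa>0$ we use the following condition, which implies (A2).

**Condition $\mathrm C_\kappa$.** The limits $p_a=\lim_{t\to\infty}t^\kappa P(\xi_0>t,\ \alpha_0=a)$, $a\in\mathcal A$, exist, are finite, and are not all zero.

The walk is reversible, with measure and conductances
$$m_i=e^{2\lambda x_i},\qquad c_{ij}=m_ir_{ij}.\tag{1.4}$$
Let $M=\sum_{i\le0}m_i$ in continuous time and $M=\sum_{i,j\le0}c_{ij}$ in discrete time. Set
$$\mathcal C=\sum_{i\le0<j}\exp\{(1+\lambda)x_i-(1-\lambda)(x_j-x_1)+u(e_i,e_j)\},\qquad\Theta=M/\mathcal C.\tag{1.5}$$
The variable $\Theta$ does not involve $Z_0$, and we shall see that all its positive moments are finite. Under Condition $\mathrm C_\kappa$ define
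$$K=\frac{\Gamma(1+\kappa)}{\bar z}\sum_{a\in\mathcal A}p_a\,E_P(\Theta^\kappa\mid\alpha_0=a)\in(0,\infty).\tag{1.6}$$
Let $S_2$ be a standard normal variable. For $\kappa\in(0,2)$ let $S_\kappa$ be the stable variable with
$$\log Ee^{isS_\kappa}=\int_0^\infty\big(e^{isx}-1-isx\,b_\kappa(x)\big)\,\kappa x^{-\kappa-1}dx,$$
where $b_\kappa=0$ for $\kappa<1$, $b_1=\mathbf 1_{(0,1]}$, and $b_\kappa=1$ for $\kappa>1$. The symbol $\Rightarrow$ denotes convergence in law, under $\mathbb P$ unless stated otherwise.

**Theorem 1.7.** *Let Assumption 1.3 hold. Then $X_t/t$ converges a.s. to a constant $v$, and $v>0$ if and only if $E_P\xi_0<\infty$. If $v>0$, then $(X_t-vt)/\sqrt t$ is tight as $t\to\infty$ if and only if $E_P\xi_0^2<\infty$. In that case it converges in law to a nondegenerate centered normal variable.*

*Suppose in addition that Condition $\mathrm C_\kappa$ holds.*

*(i) If $\kappa\in(0,1)$, then $t^{-\kappa}X_t\Rightarrow K^{-1}S_\kappa^{-\kappa}$, and $\log X_t/\log t\to\kappa$ a.s.*

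*(ii) If $\kappa=1$, then $t^{-1}(\log t)^2(X_t-d(t))\Rightarrow-K^{-1}S_1$ for a deterministic function $d(t)\sim t/(K\log t)$.*

*(iii) If $\kappa\in(1,2)$, then $t^{-1/\kappa}(X_t-vt)\Rightarrow-v(Kv)^{1/\kappa}S_\kappa$.*

*(iv) If $\kappa=2$, then $(t\log t)^{-1/2}(X_t-vt)\Rightarrow(Kv^3)^{1/2}S_2$.*

**Corollary 1.8.** *Let the gaps be i.i.d. exponential with rate $\varrho$, and let the energies be i.i.d. and independent of the gaps. Then Theorem 1.7 applies with $\kappa=\varrho/(1-\lambda)$. In particular, the speed is positive exactly when $\lambda>1-\varrho$. The central limit theorem with centering $vt$ and normalization $\sqrt t$ holds exactly when $\lambda>1-\varrho/2$.*

Parts (i)–(iv) come with the following laws for the hitting times $T(y)=\inf\{t:X_t>y\}$.

**Proposition 1.9.** *Let Assumption 1.3 and Condition $\mathrm C_\kappa$ hold, and let $y\to\infty$.*

*(i) If $\kappa\in(0,1)$, then $T(y)/(Ky)^{1/\kappa}\Rightarrow S_\kappa$.*

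*(ii) If $\kappa=1$, then $(T(y)-yD(y))/(Ky)\Rightarrow S_1$ for a deterministic function $D(y)\sim K\log y$.*

*(iii) If $\kappa\in(1,2)$, then $(T(y)-y/v)/(Ky)^{1/\kappa}\Rightarrow S_\kappa$.*

*(iv) If $\kappa=2$, then $(T(y)-y/v)/(Ky\log y)^{1/2}\Rightarrow S_2$.*

The plan of the proof comes from Mayer-Wolf, Roitershtein and Zeitouni [15], who extended the limit laws of Kesten, Kozlov and Spitzer [13] to Markov environments. Their idea is to retain only those regenerations of the walk that coincide with a regeneration of the environment, the latter being produced by the splitting of [1, 17]. The resulting pieces have light-tailed lengths, and the problem reduces to the tail of the time spent in one piece.

For the Mott walk there is an obstacle even when the gaps are independent. Every holding rate depends on the whole environment. A level that is crossed only once, as in [18], therefore does not separate the past from the future. We overcome this by splitting the jump rates. At suitable sites of the environment, the rates of crossing are dominated by a deterministic kernel. We ask that the dominating clocks ring across such a site only once, and that this ring come from a minorizing part of the nearest-neighbor rate. Auxiliary randomness was used for a similar purpose in [6, 7].

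This construction gives exactly independent pieces. A piece lasts long because it contains one large gap, a *wall* in the terminology of [3]. The tail of its duration then follows from an argument of Breiman's type [4].

Finally, we close the gap between the two conditions of [10]. This result does not use Assumption 1.3 and is not needed for Theorem 1.7.

**Theorem 1.10.** *Let $\omega$ be stationary and ergodic, with $\bar z<\infty$ and $Z_0\ge\delta$ a.s. for some $\delta>0$. Then $X_t/t$ converges a.s. to a constant $v\ge0$. In continuous time, $v>0$ if and only if $E_P\xi_0<\infty$. In discrete time, $v>0$ if and only if*
$$\sum_{n\ge1}E_P\exp\Big\{(1-\lambda)Z_0-2\lambda\sum_{j=1}^{n-1}Z_{-j}-(1+\lambda)Z_{-n}\Big\}<\infty.\tag{1.11}$$

The first term of (1.11) is the expectation in the zero-speed condition of [10], and the whole series is at most a constant times $E_P\xi_0$.

Section 2 contains the proofs. Subsection 2.1 collects Green function estimates and proves Theorem 1.10. Subsection 2.2 constructs the regeneration structure and derives Theorem 1.7 and Proposition 1.9 from a tail estimate, which is established in Subsection 2.3. Two auxiliary results are proved in the Appendix. Throughout, $c$ and $C$ denote positive deterministic constants whose values may change.

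## 2 Proofs

### 2.1 Some properties of the underlying network

In this subsection $\omega$ is only assumed to be stationary and ergodic, so that $x_j/j\to\bar z$ and $Z_j=o(|j|)$ a.s. Until explosion has been ruled out, the walk is run up to its explosion time. For $i<j$,
$$c_{ij}=c_{ji}=\exp\{(1+\lambda)x_i-(1-\lambda)x_j+u(e_i,e_j)\},\quad\text{so}\quad c_{l,l+1}\ge e^{-U}m_l/\xi_l.\tag{2.1}$$

Let $r_j=\sum_ir_{ji}$. Put $w_j=1$ in continuous time and $w_j=r_j$ in discrete time. Let $g(i,j)$ be the expected real time spent at $j$ under $P^i_\omega$. In either version of the model, the expected time spent at $j$ is then $w_jg(i,j)$.

We use three standard facts [14, Chapter 2]. The function $g(i,j)/m_j$ is symmetric. We have $g(i,j)\le g(j,j)$. The number $g(j,j)/m_j$ is the effective resistance from $j$ to infinity, which can only increase when edges are deleted. Keeping only the nearest-neighbor edges gives
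$$g(i,j)\le e^Um_j\sum_{l\ge i\vee j}\frac{\xi_l}{m_l}<\infty.\tag{2.2}$$
If the walk is killed on entering $[k,\infty)$, the same bound holds with the sum restricted to $l<k$.

If $A$ is the total time that a Markov chain, possibly killed, spends in a given set, then the Markov property gives Kac's bound
$$E^iA^q\le q!\,\big(\sup_jE^jA\big)^q,\qquad q\in\mathbb N.\tag{2.3}$$

For $i<j$ we have $c_{ij}\le e^Um_i$. Using this when $j\le k$, and the product form (2.1) when $j>k$, we get
$$\sum_{j\le k}m_jr_j<\infty\quad\text{a.s., for every }k.\tag{2.4}$$
By (2.2) and (2.4), the expected number of jumps made from $(-\infty,k]$ is finite. Hence the jump chain tends to $+\infty$.

**Proof of Theorem 1.10.** The coupling below is in the spirit of [6, 10]. We write $\asymp$ for comparison up to deterministic constants. Since all gaps are at least $\delta$, (2.1) gives
$$r_l\le C,\qquad\sum_{i\le l<j}c_{ij}\asymp c_{l,l+1}\asymp m_l/\xi_l.\tag{2.5}$$
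In particular there is no explosion.

Consider the jump by which a walk started in $(-\infty,k]$ first enters $[k+1,\infty)$. Given its origin $i$, it lands at $j$ with probability proportional to $e^{-(1-\lambda)x_j+u(e_i,e_j)}$. It therefore lands at $k+1$ with probability at least $c$, and beyond $k+n$ with probability at most $Ce^{-cn}$.

Given $\omega$, let $\gamma_k$, $k\in\mathbb Z$, be independent walks, where $\gamma_k$ starts at $k$ and is stopped on entering $[k+1,\infty)$. Let $k+J_k$ be its endpoint and $A_k$ its duration. After recentering, these excursions are a shift-covariant function of $\omega$ and an independent i.i.d. sequence. Together with $\omega$ they thus form a stationary ergodic sequence. The walk is the concatenation of $\gamma_0,\gamma_{J_0},\dots$

Call $k$ a *bottleneck* if $j+J_j\le k$ for all $j<k$. This event has quenched probability $\prod_{n\ge1}P_\omega(J_{k-n}\le n)\ge c$. Every concatenation begun to the left of a bottleneck starts an excursion at that bottleneck.

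Let $\mathcal L$ be the set of starting points of the excursions used by concatenations begun at bottlenecks. This set is stationary. The event $\{k\in\mathcal L\}$ depends only on $(\gamma_j)_{j<k}$ and has quenched probability at least $c$. Beyond the first nonnegative bottleneck, the walk uses exactly the excursions indexed by $\mathcal L$. By the ergodic theorem, the time needed to enter $[n,\infty)$, divided by $n$, converges a.s. to
$$\mu=\mathbb E(A_0;\,0\in\mathcal L)\in(0,\infty],\qquad\text{and}\qquad\mu\asymp E_P(E_\omega A_0).$$

Let $g_+$ be the Green function of the walk killed on entering $[1,\infty)$. For $j\le0$, reversibility gives
$$g_+(0,j)=m_j\,g_+(0,0)\,P^j_\omega\big(\text{hit }0\text{ before }[1,\infty)\big).$$
The last probability is at least $c$. The effective resistance $g_+(0,0)$ lies between $1/\sum_{i\le0<j}c_{ij}$ and $1/c_{01}$, so it is comparable to $\xi_0$. Also $M\le\sum_{j\le0}w_jm_j\le M+C/\xi_0$. Hence
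$$c\,\xi_0M\le E_\omega A_0\le C(\xi_0M+1),$$
and $\mu<\infty$ if and only if $E_P(\xi_0M)<\infty$.

In continuous time $M\asymp1$. In discrete time, (2.5) gives
$$M\asymp\sum_{l\le-1}c_{l,l+1}\asymp\sum_{l\le-1}e^{2\lambda x_{l+1}-(1+\lambda)Z_l},$$
which leads to (1.11).

It remains to control backtracking. By (2.2) and (2.5), the excursion $\gamma_k$ visits $(-\infty,k-n]$ with quenched probability at most $C\xi_ke^{-2\lambda\delta n}$. Since $Z_k=o(k)$, the Borel–Cantelli lemma shows that $\gamma_k$ stays within distance $o(k)$ of $k$ until its last jump. Thus $Y_t/t\to1/\mu$ and $X_t/t\to\bar z/\mu$. ∎

### 2.2 The regeneration structure

From now on Assumption 1.3 is in force. Fix $a^*\in\mathcal A$ and let $\pi^*=P(\alpha_0=a^*)$. Since $\inf_{j\ne0}|x_j|/|j|>0$ a.s., we can choose $\delta\in(0,\bar z)$ such that this infimum is at least $\delta$ with probability at least $1-\pi^*/4$. Call a site $k$ an *anchor* if
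$$\alpha_k=a^*\qquad\text{and}\qquad|x_j-x_k|\ge\delta|j-k|\ \text{ for all }j.$$
Anchors play the role of regenerations of the environment.

Let $\Pi_i$, $i\in\mathbb Z$, be independent unit-intensity Poisson processes on $(0,\infty)\times(\mathbb Z\setminus\{0\})\times(0,\infty)$, independent of $\omega$. A point $(s,n,z)\in\Pi_i$ is *read* when the walk is at $i$ and has spent a total real time $s$ there. It *points to* $i+n$, and it *crosses* $k$ if exactly one of $i$ and $i+n$ lies in $[k,\infty)$. We call the point

- a *jump* if $z\le r_{i,i+n}$;
- a *probe* if $z\le e^{U-(1-\lambda)\delta|n|}$;
- a *sure step* if $n=1$ and $z\le e^{-U}/\xi_i$.

The walk moves to $i+n$ whenever it reads a jump. This realizes the rates (1.1).

Being a probe does not depend on $\omega$, and being a sure step depends on $\omega$ only through $Z_i$. Every sure step is a jump. If $k$ is an anchor and $i<k\le j$, then $x_j-x_i\ge\delta(j-i)$. Consequently, *every jump that crosses an anchor is a probe*.

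Call $k\ge1$ a *regeneration site* if $k$ is an anchor, exactly one probe crossing $k$ is ever read, and that probe is a sure step. The next proposition is proved in Appendix A.

**Proposition 2.6.** *For all $k\ge0$ and $n\ge1$,*
$$\mathbb P\big(\text{there is no regeneration site in }(k,k+n]\big)\le Ce^{-c\sqrt n}.$$

There are thus infinitely many regeneration sites $\nu_1<\nu_2<\cdots$. Let $\sigma_n$ be the time of arrival at $\nu_n$, and put
$$\ell_n=\nu_{n+1}-\nu_n,\qquad\rho_n=x_{\nu_{n+1}}-x_{\nu_n},\qquad\tau_n=\sigma_{n+1}-\sigma_n.$$
With $\chi_i=(\alpha_{i+1},Z_i,e_i,\Pi_i)$, the $n$-th *piece* is the string $(\chi_i)_{\nu_n\le i<\nu_{n+1}}$.

**Lemma 2.7.** *(a) The pieces are i.i.d., with a law $Q$, and $(\ell_n,\rho_n,\tau_n)$ is a fixed function $(\ell,\rho,\tau)$ of the $n$-th piece.*

*(b) Under $Q$, the variables $\ell$ and $\rho$ have all moments. Their means satisfy $\bar\rho=\bar z\bar\ell$.*

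*(c) Under $Q$, the variable $\tau$ is not a.s. a function of $\rho$.*

*Proof.* (a) Given $\alpha_k=a^*$, the sequences $(\chi_i)_{i<k}$ and $(\chi_{k+i})_{i\ge0}$ are independent. The law $P^*$ of the second does not depend on $k$.

For an interval $I$, the *$I$-walk* is the walk that ignores all jumps pointing outside $I$. An *exit probe* is a probe pointing outside $I$. The $I$-walk and its exit probes are functions of $(\chi_i)_{i\in I}$. Define three kinds of events.

- $L_k$: we have $\alpha_k=a^*$ and $x_k-x_j\ge\delta(k-j)$ for $j<k$, and the first exit probe of the $(-\infty,k)$-walk from $0$ is a sure step.
- $B_{k,k'}$: we have $\alpha_{k'}=a^*$, $x_j-x_k\ge\delta(j-k)$ and $x_{k'}-x_j\ge\delta(k'-j)$ for $k\le j\le k'$, and the first exit probe of the $[k,k')$-walk from $k$ is a sure step.
- $D_k$: we have $x_j-x_k\ge\delta(j-k)$ for $j>k$, and the $[k,\infty)$-walk from $k$ reads no exit probe.

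These events depend only on the $\chi_i$ with $i$ in $(-\infty,k)$, $[k,k')$ and $[k,\infty)$, respectively. For $1\le k_1<\dots<k_n$ we claim that
$$\{k_1,\dots,k_n\text{ are regeneration sites}\}=L_{k_1}\cap B_{k_1,k_2}\cap\dots\cap B_{k_{n-1},k_n}\cap D_{k_n}.\tag{2.8}$$

The conditions on $\alpha$ and $x$ on the right say exactly that $k_1,\dots,k_n$ are anchors. When they hold, every jump leaving one of the intervals $(-\infty,k_1),[k_1,k_2),\dots,[k_n,\infty)$ is an exit probe. In each interval the walk therefore agrees with the corresponding $I$-walk up to its first exit probe. If that probe is a sure step, the walk arrives at the left end of the next interval, whose Poisson processes are still unread. So both sides of (2.8) say that the only probes crossing $k_1,\dots,k_n$ are the $n$ sure steps.

Let $B^*_{k,k'}$ be $B_{k,k'}$ with the events $B_{k,j}\cap B_{j,k'}$, $k<j<k'$, removed. Let $L^*_k$ be $L_k$ with the events $L_j\cap B_{j,k}$, $1\le j<k$, removed. By (2.8),
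$$\{\nu_1=k_1,\dots,\nu_n=k_n\}=L^*_{k_1}\cap B^*_{k_1,k_2}\cap\dots\cap B^*_{k_{n-1},k_n}\cap D_{k_n}.$$
The probability of this intersection factorizes, and it still does so after a condition is imposed on each piece. Summing over $k_1$ when $n=1$, and over $k_1,k_2$ when $n=2$, gives $\sum_nP^*(B^*_{0,n})=1$. It follows that the pieces are i.i.d. with law
$$Q(\cdot)=\sum_{n\ge1}P^*\big(B^*_{0,n}\cap\{(\chi_0,\dots,\chi_{n-1})\in\cdot\}\big),\tag{2.9}$$
and are independent of $\nu_1$. The duration $\tau$ is the time at which the $[0,\ell)$-walk reads its first exit probe.

(b) Choose $k$ with $\mathbb P(\nu_1=k)>0$. Proposition 2.6 bounds $\mathbb P(\nu_1=k)\,Q(\ell>n)$ by $Ce^{-c\sqrt n}$. By (2.9),
$$Q(\rho>y)\le Q(\ell>\sqrt y)+\sum_{n\le\sqrt y}P^*(x_n>y).$$
By (A2), this decays faster than any power of $y$. The identity $\bar\rho=\bar z\bar\ell$ follows from $x_{\nu_n}/\nu_n\to\bar z$.

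(c) For some $n\ge2$, the conditions on $\alpha$ and $x$ in $B_{0,n}$ hold with positive $P^*$-probability. Fix such an environment and any $j\ge1$. With positive probability, the $[0,n)$-walk makes exactly $j$ nearest-neighbor round trips between $0$ and $n-1$, goes to $n-1$ once more, and then reads a sure step as its first exit probe. This realizes $B^*_{0,n}$. In discrete time, different $j$ give different values of $\tau$. In continuous time, $\tau$ has a density on each of these events. ∎

In particular $\sigma_n\to\infty$, so the walk does not explode. The next proposition is proved in Subsection 2.3.

**Proposition 2.10.** *(a) For $q\ge1$, $E_Q\tau^q<\infty$ if and only if $E_P\xi_0^q<\infty$.*

*(b) Under Condition $\mathrm C_\kappa$, $Q(\tau>t)\sim\bar\rho K\,t^{-\kappa}$ as $t\to\infty$.*

**Completion of the proofs of Theorem 1.7 and Proposition 1.9.** For $\sigma_n\le t<\sigma_{n+1}$ we have $x_{\nu_n}\le X_t<x_{\nu_{n+1}}$. Hence $X_t/t\to v=\bar\rho/\bar\tau$ a.s., where $\bar\tau=E_Q\tau\in(0,\infty]$. Proposition 2.10(a) gives the criterion for $v>0$.

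Suppose that $E_P\xi_0^2<\infty$. The variables $\rho_n-v\tau_n$ are then centered and square integrable, and they are nondegenerate by Lemma 2.7(c). The sum of those with $\sigma_{n+1}\le t$ differs from $X_t-vt$ by $o(\sqrt t)$ a.s. Anscombe's theorem gives the central limit theorem, with variance $E_Q(\rho-v\tau)^2/\bar\tau$.

Conversely, suppose that $v>0$ and that $(X_t-vt)/\sqrt t$ is tight. We have $\{\sigma_n\le t\}=\{X_t\ge x_{\nu_n}\}$, and $(x_{\nu_n}-n\bar\rho)/\sqrt n$ is tight. Taking $t=n\bar\tau\pm C\sqrt n$ with $C$ large shows that $(\sigma_n-n\bar\tau)/\sqrt n$ is tight. For i.i.d. sums this forces a finite variance, so $E_P\xi_0^2<\infty$.

Now assume Condition $\mathrm C_\kappa$ with $\kappa\le2$. By Proposition 2.10(b) and the classical limit theorem for i.i.d. sums [12, XVII.5], $(\sigma_n-\beta_n)/a_n\Rightarrow S_\kappa$. The normalization is $a_n=(\bar\rho Kn)^{1/\kappa}$ for $\kappa<2$ and $a_n=(\bar\rho Kn\log n)^{1/2}$ for $\kappa=2$. The centering is $\beta_n=0$ for $\kappa<1$ and $\beta_n=n\bar\tau$ for $\kappa>1$. For $\kappa=1$ it is $\beta_n=n\bar\rho D(n\bar\rho)$, where
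$$D(y)=E_Q(\tau;\,\tau\le Ky)/\bar\rho.$$
In this last case the tail asymptotics give $D(y)\sim K\log y$, and $D(y')-D(y)\to0$ whenever $y\to\infty$ and $y'/y\to1$.

Let $N=N(y)=\max\{n:x_{\nu_n}\le y\}$. Then $\sigma_N\le T(y)\le\sigma_{N+1}$, and
$$\{\sigma_{N+1}\le t\}\subset\{X_t>y\}\subset\{\sigma_N\le t\}.\tag{2.11}$$
Put $n_\pm=\lfloor y/\bar\rho\pm C\sqrt y\rfloor$. By Lemma 2.7(b), for large $y$ the event $n_-\le N<n_+$ has probability close to one when $C$ is large. Replacing $y/\bar\rho$ by $n_\pm$ changes $a_n$ and $\beta_n$ by $o(a_n)$. This proves Proposition 1.9. By (2.11), it also shows that $\mathbb P(X_t>y)-\mathbb P(T(y)\le t)\to0$ as $y\to\infty$, uniformly in $t$.

Parts (i), (iii) and (iv) of Theorem 1.7 follow by taking, respectively,
$$y=zt^\kappa,\qquad y=vt+zt^{1/\kappa},\qquad y=vt+z\sqrt{t\log t}.$$
For (ii), let $d(t)=\inf\{y:yD(y)\ge t\}$. Then $d(t)\sim t/(K\log t)$ and $d(t)D(d(t))=t+o(d(t))$. For $y=d(t)+zt/(\log t)^2$ we get
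$$Ky\sim t/\log t,\qquad yD(y)=t+(Kz+o(1))\,t/\log t.$$
Hence $\mathbb P(X_t>y)\to P(S_1\le-Kz)$, which is (ii).

The almost sure statement in (i) follows from the standard fact that $\log\sigma_n/\log n\to1/\kappa$ a.s. for such i.i.d. sums. ∎

Corollary 1.8 follows, because there $P(\xi_0>t)=t^{-\varrho/(1-\lambda)}$ for $t\ge1$.

### 2.3 The tail of the duration of a piece

We first describe the crossing of one large gap, placed between the sites $0$ and $1$. Start the walk at $i\le0$. Let $H$ and $\zeta$ be its entrance times into $[0,\infty)$ and $[1,\infty)$. On $\{Y_H=0\}$ define

- $W=\zeta-H$;
- $V$, the time from $H$ to the last visit to $0$ before $\zeta$;
- $V^0$, the time spent at $0$ before $\zeta$.

On $\{Y_H\ne0\}$ set all three equal to zero. Let $\Lambda$ be an independent exponential variable with mean one. The following lemma is proved in Appendix B.

**Lemma 2.12.** *Fix a typical realization of all the environment variables other than $Z_0$, and let $\xi_0=s\to\infty$. Under $P^i_\omega$, uniformly in $i\le0$, both $W/s$ and $V/s$ converge in law to $\Theta\Lambda$. Moreover, $V^0/s$ converges in law to a positive multiple of $\Lambda$.*

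**Proof of Proposition 2.10.** Write $\bar F(t)=P(\xi_0>t)$. Fix $\eta\in(0,1/4)$, small in terms of $\theta$ and of $q$ or $\kappa$. For large $t$ put $h=\lfloor t^{\eta/4}\rfloor$, and call $k$ a *wall* if $\xi_k>t^{1-\eta}$. We write $O(t^{-\infty})$ for a term that decays faster than any power of $t$.

*Step 1: pieces without a wall.* On $B_{0,n}$, the variable $\tau$ is the lifetime of the $[0,n)$-walk killed at its first sure step from $n-1$. This killing corresponds to an edge of conductance $e^{-U}m_{n-1}/\xi_{n-1}$. As in (2.2), the Green function of the killed walk is at most $e^Un\max_{0\le l<n}\xi_l$. Its total jump rate at any site is at most $e^Un$.

If $n\le h$ and there is no wall in $[0,n)$, the mean lifetime from any starting point is therefore at most $e^{2U}h^3t^{1-\eta}\le e^{2U}t^{1-\eta/4}$. By (2.3), (2.9) and Lemma 2.7(b),
$$Q(\tau>t,\ \text{no wall in the piece})+E_Q(\ell;\,\ell>h)=O(t^{-\infty}).\tag{2.13}$$

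*Step 2: from pieces to sites.* Let $f_k$ be a bounded function of the piece containing $k$ and of the position of $k$ in that piece, with $f_k=0$ for $k<\nu_1$. The law of large numbers and bounded convergence give
$$E_Q\sum_{0\le k<\ell}f_k=\bar\ell\,\lim_{n\to\infty}\frac1n\sum_{k=1}^n\mathbb Ef_k.\tag{2.14}$$
By stationarity, $\mathbb Ef_k$ can be estimated by translating $k$ to $0$ and starting the walk at $-k$. Let $A$ be the total time spent in $[-h,h]$.

For an upper bound, let $f_k$ indicate that $k$ is a wall and that its piece has $\ell\le h$ and $\tau>t$. After the translation, this implies $A>t$.

For a lower bound, let $f_k$ indicate that $k$ is the only wall in its piece and that this piece has $\tau>t$. The time between two visits to $k$ is spent inside the piece containing $k$, so after the translation $\tau\ge V$. By (A1), two given sites are both walls with probability at most $C\bar F(t^{1-\eta})^2$.

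Combining these observations with (2.13) and (2.14), we obtain
$$Q(\tau>t)\le\bar\ell\,\sup_{i\le0}\mathbb P^i(\xi_0>t^{1-\eta},\,A>t)+O(t^{-\infty}),\tag{2.15}$$
$$Q(\tau>t)\ge\bar\ell\,\inf_{i\le0}\mathbb P^i(\xi_0>t^{1-\eta},\,V>t)-Ch\bar F(t^{1-\eta})^2-O(t^{-\infty}).\tag{2.16}$$

*Step 3: the time spent near a wall.* A tilde marks quantities computed with $Z_0$ replaced by zero. This replacement does not decrease $w_j$, nor $m_j/m_l$ for $j\le l$. Put
$$\widetilde M=\sum_{j\le0}\tilde w_jm_j,\qquad\Delta=\sum_{|j|\le h}\tilde w_j\sum_{l\ge j,\ l\ne0}\xi_l\,\frac{\tilde m_j}{\tilde m_l}.$$
Neither variable involves $Z_0$.

Given $\alpha$, the gaps are independent, and for every $b>0$ the expectations $E_P(e^{-bZ_k}\mid\alpha)$ are bounded by a constant smaller than one. By the Minkowski and Cauchy–Schwarz inequalities, $\tilde w_j$ and $\widetilde M$ have conditional moments of all orders, bounded uniformly in $\alpha$ and $j$. The same holds for $\Theta$, since $\Theta\le e^U\widetilde M$.

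Likewise, (A2), Cauchy–Schwarz and the subadditivity of $x\mapsto x^\theta$ give $E_P(\Delta^\theta\mid\alpha)\le Ch$. So the event $G=\{\Delta\le\sqrt t\}$ satisfies
$$P(\xi_0>t^{1-\eta},\,G^c)\le C\bar F(t^{1-\eta})\,t^{\eta/4-\theta/2}.\tag{2.17}$$

Let $\mathbb P^i_{a,s}$ be the annealed law given $\alpha_0=a$ and $\xi_0=s$. Under this law, the distribution of the other environment variables does not depend on $s$. Separating the term $l=0$ in (2.2) gives
$$\sup_jE^j_\omega A\le e^U(s\widetilde M+\Delta).$$
On $G$ we have $\Delta\le s$ whenever $s>t^{1-\eta}$. Hence (2.3) yields, for every integer $q'\ge1$,
$$\mathbb P^i_{a,s}(A>t,\,G)\le C_{q'}\min(1,s/t)^{q'},\qquad s>t^{1-\eta}.\tag{2.18}$$

Next, $A\le W+A'$, where $A'$ is the time spent in $[-h,h]$ before $H$ or after $\zeta$. Before $H$, the bound (2.2) involves only $l<0$. After $\zeta$, it involves only $l\ge1$. Thus $E^i_\omega A'\le2e^U\Delta$, and on $G$ this is at most $2e^Ut^{\eta-1/2}s$.

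The law of $\Theta\Lambda$ is continuous. Lemma 2.12 and bounded convergence therefore give
$$\begin{aligned}\mathbb P^i_{a,s}(A>t,\,G)&\le P(\Theta\Lambda>t/s\mid\alpha_0=a)+o(1),\\ \mathbb P^i_{a,s}(V>t)&= P(\Theta\Lambda>t/s\mid\alpha_0=a)+o(1)\end{aligned}\tag{2.19}$$
as $t\to\infty$, uniformly in $i\le0$ and $s>t^{1-\eta}$.

*Step 4: proof of (b).* For small $\eta$, the right side of (2.17) and the error terms in (2.15) and (2.16) are $o(t^{-\kappa})$. We integrate over the law of $(\alpha_0,\xi_0)$.

Fix $\varepsilon>0$ and $q'>\kappa$. By (2.18), the range $s\le\varepsilon t$ contributes at most $C\varepsilon^{q'-\kappa}t^{-\kappa}$ to (2.15). On the range $s>\varepsilon t$ we use (2.19). By Condition $\mathrm C_\kappa$, the measures $t^\kappa P(\alpha_0=a,\ \xi_0/t\in dz)$ converge weakly on $(\varepsilon,\infty)$ to $p_a\kappa z^{-\kappa-1}dz$. Letting $t\to\infty$ and then $\varepsilon\to0$ in (2.15) and (2.16), we obtain
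$$\lim_{t\to\infty}t^\kappa Q(\tau>t)=\bar\ell\sum_ap_a\int_0^\infty P(\Theta\Lambda>1/z\mid\alpha_0=a)\,\kappa z^{-\kappa-1}dz.$$
The integral equals $\Gamma(1+\kappa)E_P(\Theta^\kappa\mid\alpha_0=a)$. Since $\bar\rho=\bar z\bar\ell$, the limit is $\bar\rho K$.

*Step 5: proof of (a).* Suppose that $E_P\xi_0^q<\infty$, so that $\bar F(t)\le Ct^{-q}$. Take $q'>q$. By (2.15), (2.17) and (2.18),
$$Q(\tau>t)\le Ct^{-q+q\eta+\eta/4-\theta/2}+CE_P\min(1,\xi_0/t)^{q'}.$$
For small $\eta$, the right side is integrable at infinity against $t^{q-1}dt$. Hence $E_Q\tau^q<\infty$.

Conversely, suppose that $E_P\xi_0^q=\infty$. Let $\tau^{(k)}$ be the total time spent at the site $k$. Since $q\ge1$, we have $\tau^q\ge\sum_{0\le k<\ell}(\tau^{(k)})^q$. By Lemma 2.12 there are $\varepsilon,s_0>0$ such that $\mathbb P^i_{a,s}(V^0>\varepsilon s)\ge1/2$ for all $a$, $i\le0$ and $s\ge s_0$. Applying (2.14) to $\min(\tau^{(k)},n)^q$ and letting $n\to\infty$ gives
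$$E_Q\tau^q\ge\tfrac12\bar\ell\,\varepsilon^qE_P(\xi_0^q;\,\xi_0\ge s_0)=\infty.\qquad∎$$

## 3 Summary and Final Remarks

Although it has jumps of every length, the Mott walk in a field splits into i.i.d. pieces. The duration of a piece has the tail of $\xi_0\Theta\Lambda$, multiplied by the mean number of sites in a piece. The index $\kappa$ depends only on the gaps and the field. The energies, the long jumps and the choice between discrete and continuous time affect the scale, through $\Theta$.

**Regularly varying tails.** Step 4 needs only regular variation, with Karamata's theorem supplying the bound on the range $s\le\varepsilon t$. Suppose that $\bar F$ is regularly varying with index $-\kappa<0$, and that $P(\alpha_0=a\mid\xi_0>t)\to p_a$ for each $a$. Then the same proof gives
$$Q(\tau>t)\sim\bar\ell\,\Gamma(1+\kappa)\sum_ap_aE_P(\Theta^\kappa\mid\alpha_0=a)\,\bar F(t).$$

**The Poisson constant.** In Corollary 1.8 take $u\equiv0$. Then $\mathcal C=\mathcal C'(1+J)$, where $\mathcal C'=\sum_{i\le0}e^{(1+\lambda)x_i}$. The variable $J$ is independent of $(M,\mathcal C')$ and is the sum of the points of a Poisson process of intensity $\kappa\,dz/z$ on $(0,1)$.

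Let $\gamma$ be Euler's constant and $I(s)=\int_s^\infty e^{-z}dz/z$. Then $Ee^{-sJ}=(e^\gamma s)^{-\kappa}e^{-\kappa I(s)}$. Integrating against $s^{\kappa-1}e^{-s}ds/\Gamma(\kappa)$ gives $E(1+J)^{-\kappa}=e^{-\gamma\kappa}/\Gamma(1+\kappa)$. Therefore
$$K=\varrho\,e^{-\gamma\kappa}E_P\big[(M/\mathcal C')^\kappa\big].$$

**Scope.** Our distributional limits are annealed. We have not treated quenched limit laws, unbounded $u$, or limit laws for gaps with no exponential moment.

## Appendix

### A Proof of Proposition 2.6

Choose $\varepsilon>0$ with $4\varepsilon\le\lambda\bar z$ and $12\varepsilon\le(1-\lambda)\delta$. Call $k$ *good* if it is an anchor and
$$|x_j-x_k-(j-k)\bar z|\le K_0+\varepsilon|j-k|\quad\text{for all }j.$$
Fix $K_0$ so large that $P(0\text{ is good})\ge\pi^*/2$.

**Lemma A.1.** *Let $k$ be good. The following bounds hold under $P^i_\omega$, with deterministic constants.*

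*(a) For every $i$, the probability of reading a probe that crosses $k$ while at distance at least $R$ from $k$ is at most $Ce^{-cR}$.*

*(b) If $i\ge k+R$, the probability of ever reading a probe that crosses $k$ is at most $Ce^{-cR}$.*

*(c) If $i<k$, then with probability at least $c_1>0$ exactly one probe crossing $k$ is read, and it is a sure step.*

*Proof.* We may take $k=0$. Goodness gives $\xi_l\le Ce^{2\varepsilon|l|}$ and $m_l^{\pm1}\le Ce^{\pm2\lambda\bar zl+2\varepsilon|l|}$. Insert these bounds in (2.2) and use $|l|\le|j|+(l-j)$ for $l\ge j$. This gives
$$g(i,j)\le C\exp\{6\varepsilon|j|-\lambda\bar z(i-j)^+\}.$$
At the site $j$, probes crossing $0$ occur at rate at most $Ce^{-12\varepsilon|j|}$. The expected number of them read at $j$ is therefore at most
$$C\exp\{-6\varepsilon|j|-\lambda\bar z(i-j)^+\}.$$
Summing over $|j|\ge R$ proves (a). If $i\ge R$, then $|j|+(i-j)^+\ge R$ for all $j$, and summing over all $j$ proves (b).

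For (c), fix an integer $R$ for which both bounds are at most $1/2$. The walk tends to $+\infty$, and every jump crossing $0$ is a probe. By (a), with probability at least $1/2$ the walk visits $[-R,-1]$ before reading any probe that crosses $0$.

On $[-R,R]$, goodness bounds the total rate of jumps and probes from above, and the rate of sure steps from below. So with probability at least $c(R)>0$, the next jumps or probes to be read are all sure steps, until the walk reaches $R$. By (b), with probability at least $1/2$ no further probe crosses $0$. ∎

We now prove the proposition, and may assume that $n$ is large. Put $L=\lfloor\sqrt n\rfloor$ and $k_j=k+jL$ for $0\le j\le L$. Let $\mathcal N$ be the number of good sites among $k_1,\dots,k_L$.

Call a site *locally good* if it satisfies the definition of a good site with the inequalities imposed only within distance $L/4$. By (A1) and (A2), we have the Cramér bound
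$$P(|x_j-j\bar z|>\varepsilon'|j|)\le Ce^{-c|j|}\quad\text{for every }\varepsilon'>0,$$
with constants depending on $\varepsilon'$. Since $\delta<\bar z$, a site is locally good but not good with probability at most $Ce^{-cL}$.

The windows around the sites $k_j$ are at distance at least $L/2$ from each other. By the mixing of $\alpha$, for large $L$ each $k_j$ is locally good with conditional probability at least $\pi^*/4$, given the earlier windows. Hence
$$P(\mathcal N<\pi^*L/8)\le Ce^{-cL}.\tag{A.2}$$

Fix $\omega$, and let $H_j$ be the entrance time into $[k_j+L/2,\infty)$. For $j\ge1$ let $F_j$ be the event that one of the following holds:

- $Y_{H_{j-1}}\ge k_j$;
- exactly one probe crossing $k_j$ is read during $(H_{j-1},H_j]$, and it is a sure step.

This event is determined by time $H_j$. If $k_j$ is good, then by Lemma A.1(c) the event $F_j$ has conditional probability at least $c_1$, given the past up to $H_{j-1}$. So the quenched probability that $F_j$ fails for every good $k_j$ is at most $(1-c_1)^{\mathcal N}$.

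Suppose that $k_j$ is good and $F_j$ occurs, but $k_j$ is not a regeneration site. Then a probe crossing $k_j$ is read either by time $H_{j-1}$, and so from distance at least $L/2$, or after time $H_j$. By Lemma A.1(a) and (b), this has probability at most $Ce^{-cL}$.

The quenched probability that $(k,k+n]$ contains no regeneration site is thus at most $(1-c_1)^{\mathcal N}+CLe^{-cL}$. Averaging over $\omega$ and using (A.2) completes the proof. ∎

### B Proof of Lemma 2.12

For $j\le0$, the total rate of jumps from $j$ into $[1,\infty)$ is $\phi_j/s$, where
$$\phi_j=\sum_{l\ge1}\exp\{(1-\lambda)x_j-(1-\lambda)(x_l-x_1)+u(e_j,e_l)\}.$$
The numbers $\phi_j$ do not depend on $s$. They satisfy $\sum_{j\le0}m_j\phi_j=\mathcal C$ and $\phi_j\le C(\omega)e^{(1-\lambda)x_j}$.

If $Y_H\ne0$, then the walk enters $[0,\infty)$ by a jump from some $j\le-1$ into $[1,\infty)$. The killed version of (2.2) therefore gives, for every $i\le0$,
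$$P^i_\omega(Y_H\ne0)\le\frac{e^U}s\sum_{j\le-1}\phi_j\sum_{l=j}^{-1}\xi_l.$$
The double sum is finite, because $x_j/j\to\bar z$ and $Z_l=o(|l|)$. So this probability tends to zero uniformly in $i$. By the strong Markov property, it remains to treat the case $i=0$.

Let $Y^-$ be the continuous-time $(-\infty,0]$-walk from $0$. Its law does not depend on $s$. It is irreducible and has the finite reversible measure $(m_j)_{j\le0}$. By (2.4), it is nonexplosive and positive recurrent. Write $m=\sum_{j\le0}m_j$.

Up to its first crossing of the gap, the walk can be realized as $Y^-$, stopped at the real time $\zeta_s$ defined by
$$\int_0^{\zeta_s}\phi_{Y^-_t}\,dt=s\Lambda.$$
By the ergodic theorem, $\zeta_s/s\to\Lambda m/\mathcal C$ a.s. This is the claim for $W$ in continuous time.

The number of jumps of $Y^-$ per unit of real time converges a.s. to $m^{-1}\sum_{i,j\le0}c_{ij}$. This gives the claim for $W$ in discrete time.

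By positive recurrence, the last visit of $Y^-$ to $0$ before real time $t$ occurs at real time $t(1-o(1))$. Hence $V/W\to1$ in both versions. Finally, the site $0$ receives a positive asymptotic fraction of the real time and of the jumps, which gives the claim for $V^0$. ∎
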